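\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}{\mathbf r}
\allowdisplaybreaks

\title{An Edgeworth expansion and the exact rate of convergence for the component sizes of critical random graphs}
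\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed of convergence in Aldous's limit theorem for critical random graphs. For rank-one graphs with arbitrary vertex weights $a_i$ we prove a one-term Edgeworth expansion for the joint distribution function of the $k$ largest component sizes. The correction term is an explicit differential expression in the limit law. As a consequence, the Kolmogorov distance to the Brownian limit has exact order $\sum a_i^4/(\sum a_i^3)^{4/3}$. For the Erd\H os--R\'enyi graph the rate is $n^{-1/3}$, and the remainder in the expansion is $O(n^{-2/3+\delta})$ for every $\delta>0$, where the exponent $2/3$ is optimal. The proof evaluates a corrected solution of the backward Kolmogorov equation of the limit along the exploration process of the graph.
\end{abstract}

\section{Introduction}

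Let $I$ be a finite set, let $c_i>0$, $i\in I$, be weights normalized by $\sum c_i^3=1$, and let $q>0$. Consider the random graph $G$ on $I$ in which distinct vertices $i,j$ are joined, independently, with probability
\begin{equation}\label{eq:model}
1-\exp(-c_ic_j/q).
\end{equation}
This family contains the Erd\H os--R\'enyi graph, the Norros--Reittu graph, and the multiplicative coalescent with any finite initial state. Its position in the critical window is $t:=\sum c_i^2-q$. Give vertex $i$ the size $w_i$, and let $M_1\ge M_2\ge\cdots$ be the total sizes of the components. The two standard choices are
\begin{equation}\label{eq:sizes}
w_i=\frac1{\sum_j c_j}\quad\text{(number of vertices)},\qquad
w_i=\frac{c_i}{\sum_j c_j^2}\quad\text{(weight)}.
\end{equation}
Let $W$ be a standard Brownian motion, and let $\gamma_1(t)\ge\gamma_2(t)\ge\cdots$ be the lengths of the excursions of $W(s)+ts-s^2/2$ above its running minimum. Aldous \cite{Ald97} proved that, if $\max c_i\to0$ and $t$ converges, the component weights converge in law to these excursion lengths. The corresponding result for numbers of vertices is in \cite{Ald97} for the Erd\H os--R\'enyi graph and in \cite{BHL10,Tur13} for weights with a third moment.

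We study the error in this limit theorem. For $\br=(r_1,\dots,r_k)\in(0,\infty]^k$ put
\[
H(t,\br):=\P\big(\gamma_j(t)\le r_j,\ j\le k\big),\qquad
\cD H(t,\br):=\frac{\mathrm d}{\mathrm ds}H(t,s\br)\Big|_{s=1},
\]
and define
\begin{equation}\label{eq:Lbe}
L:=\sum c_i^4,\qquad \beta:=\sum c_i^2w_i,\qquad \eps:=\sum c_i^5+\max w_i .
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\P(M_j\le r_j,\ j\le k)=H+\frac L3\big(t^2\partial_tH-\partial_t^2H\big)+\Big(\beta-\frac L3\Big)t\,\cD H+O(\eps^{1-\delta})
\end{equation}
for every $\delta>0$, uniformly in $\br$, in the weights, and in bounded $t$.

For both choices in \eqref{eq:sizes} we deduce that the Kolmogorov distance to the limit lies between two constant multiples of $L$, once $L$ is small (Corollary~\ref{cor:BE}). Since $\max c_i^4\le L\le\max c_i$, this covers the whole range of Aldous's theorem. The quantity $L$ plays the part of the Lyapunov ratio in the Berry--Esseen theorem, with the lower bound holding for every weight sequence. For $G(n,1/n)$ the expansion reads
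\[
\P\big(|\mathcal C_j|\le r_jn^{2/3},\ j\le k\big)=H(0,\br)-\tfrac13n^{-1/3}\,\partial_t^2H(0,\br)+O(n^{-2/3+\delta}),
\]
where $\mathcal C_j$ is the $j$th largest component. Corollary~\ref{cor:ER} treats the entire critical window.

Much is known about the critical Erd\H os--R\'enyi graph from enumeration. The limit law of the largest components goes back to \L uczak, Pittel and Wierman \cite{LPW94}. Local limit theorems are due to Pittel \cite{Pit01} and to van der Hofstad, Kager and M\"uller \cite{HKM09}, and precise upper tails are in \cite{Pit01,Rob18}. Janson, Knuth, \L uczak and Pittel \cite{JKLP93} obtained errors of order $n^{-1/3}$ for events that prescribe the excesses of the complex components. Janson and Spencer \cite{JS07} computed the correlation functions of the limit, which we use below. Recent work gives factorial moment bounds that are uniform in the order \cite{Sun26} and extends the enumerative approach to inhomogeneous graphs \cite{HS26}. We know of no earlier rate of convergence for general weights. Nor do we know of an earlier determination of the exact order of the error, or of its leading term, for the largest components of $G(n,p)$.

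Our method is to express the error through the backward Kolmogorov equation of the limit. This technique is familiar from the weak approximation of stochastic equations; see \cite{TT90} and, for equations with jumps, \cite{PT97} and \cite[Section~3]{KLS15}. Martin-L\"of \cite{ML98} used the equation for Brownian motion with parabolic drift to describe critical epidemics. Two difficulties arise here. First, vertices are used up during the exploration, so its coefficients are random. We make these coefficients part of the state, and then the leading error terms can be removed by explicit correctors. Second, as in boundary crossing problems \cite{Nag70}, the solution is singular: this happens when a component is about to end at one of the thresholds $r_j$. A barrier function shows that the exploration spends little enough time near these points for derivatives of fourth order to be almost integrable.

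Section~\ref{sec:setting} introduces the exploration process and the limit. In Section~\ref{sec:error} we expand the weak error for smooth multiplicative test functions. Section~\ref{sec:appl} derives \eqref{eq:intro} and its consequences. The appendix proves the estimates for the limit law that are stated in Section~\ref{sec:setting}.

\section{Setting and preliminaries}\label{sec:setting}

\noindent\textbf{General notation.} Subscripts such as $f_y$ denote partial derivatives. For $m\in(0,\infty)^n$ we write $|m|=m_1+\dots+m_n$, and $\theta_-=\max(-\theta,0)$. The letters $C$ and $p$ denote positive constants that may change from line to line. They never depend on $I$, $c$, $w$, $q$ or $\br$.

\subsection{The graph and its exploration process}

\begin{assumption}\label{ass}
A number $t_0>0$ is fixed, and
\begin{enumerate}
\item[(i)] $G$ is given by \eqref{eq:model}, with $\sum c_i^3=1$;
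\item[(ii)] $t=\sum c_i^2-q$ satisfies $|t|\le t_0$;
\item[(iii)] the sizes $w_i\ge0$ satisfy $\sum c_iw_i=1$.
\end{enumerate}
\end{assumption}

We pad the sequence $(M_j)$ with zeros. The definitions \eqref{eq:Lbe} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:moments}
\sum c_i(c_i^4+w_i^2)\le\eps,\qquad \sum c_i(c_i^4+c_i^2w_i)\le\eps,\qquad L\le\eps^{1/2},\qquad\beta\le\eps^{1/2}.
\end{equation}

\begin{example}\label{ex:NR}
Let $a_i>0$ be arbitrary weights, let $S_l=\sum a_i^l$, and join $i$ and $j$ with probability $1-\exp(-a_ia_j/\ell)$. The Norros--Reittu graph is the case $\ell=S_1$. This is \eqref{eq:model} with $c_i=a_iS_3^{-1/3}$ and $q=\ell S_3^{-2/3}$. Hence $t=(S_2-\ell)S_3^{-2/3}$ and $L=S_4S_3^{-4/3}$.
\end{example}

We use the encoding by exponential clocks from \cite{AL98,Lim19}; for its interpretation as a queue see also \cite{BDW21}. Let $\xi_i$ be independent exponential variables with rates $c_i$, and set
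\[
V(s):=\sum_i c_i\one_{\{\xi_i\le s\}}-qs,\qquad Y(s):=V(s)-\inf_{s'\le s}V(s'),\qquad R(s):=\{i:\xi_i>s\}.
\]
Then $Y/q$ is the workload of a first-in first-out queue in which vertex $i$ arrives at time $\xi_i$ and needs service time $c_i/q$. While $i$ is served, each vertex $j$ that has not yet arrived does so independently with probability \eqref{eq:model}. The queue therefore performs a breadth-first search of $G$, and its busy periods give the components. After a stopping time at which $Y=0$, it explores the subgraph induced by the remaining vertices.

Let $A(s)$ be the total size of the vertices that have arrived in the current busy period, with $A(s)=0$ if $Y(s)=0$. With all sums over $i\in R(s)$, put
\begin{gather*}
\kappa(s):=\sum c_i^3,\qquad\rho(s):=\sum c_iw_i,\qquad\theta(s):=\sum c_i^2-q,\\
L(s):=\sum c_i^4,\qquad\beta(s):=\sum c_i^2w_i .
\end{gather*}
The state of the exploration is $X:=(\kappa,\rho,\theta,Y,A)$, and $X(0)=(1,1,t,0,0)$. For each $i\in R(s)$ the state jumps at rate $c_i$ by
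\[
\Delta_i:=(-c_i^3,\,-c_iw_i,\,-c_i^2,\,c_i,\,w_i).
\]
Between arrivals $Y$ decreases at speed $q$ until it reaches zero, and at that moment $A$ is reset to zero.

\subsection{The Brownian limit}

For $\alpha>0$ and $\theta\in\R$, let $\Gamma(\alpha,\theta)$ be the point process of excursion lengths of $W(s)+\theta s-\alpha s^2/2$ above its running minimum. By Brownian scaling,
\begin{equation}\label{eq:scaling}
\Gamma(\alpha,\theta)\overset{d}{=}\big\{\alpha^{-2/3}\gamma_j(\theta\alpha^{-1/3}):j\ge1\big\}.
\end{equation}
Let $\Psi$ be the moment generating function of the area of a normalized Brownian excursion. We quote two facts from \cite{JS07}; see also \cite[Section~2]{Sun26} for the second. First,
\begin{equation}\label{eq:Psi}
\Psi(x)\sim\tfrac12x^2e^{x^2/24},\qquad x\to\infty.
\end{equation}
Second, the $n$th factorial moment measure of $\Gamma(\alpha,\theta)$ has the density
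\begin{equation}\label{eq:Lambda}
\Lambda_n(\alpha,\theta;m)=e^{-F(\alpha,\theta,|m|)}\prod_{i=1}^n\Theta(\alpha,m_i),
\end{equation}
where
\[
F(\alpha,\theta,x):=\frac12\int_0^x(\theta-\alpha s)^2\dd s,\qquad
\Theta(\alpha,x):=\frac{\Psi(\alpha x^{3/2})}{\sqrt{2\pi}\,\alpha\,x^{5/2}}.
\]
The cited results concern $\alpha=1$, and \eqref{eq:scaling} gives the general case. Since $F(\alpha,\theta,x)-\alpha^2x^3/24=x(\alpha x-2\theta)^2/8$, we have, for $\alpha\in[\frac12,2]$, $r\in(0,1]$ and $m\in(r,\infty)^n$,
\begin{equation}\label{eq:Lbound}
\Lambda_n(\alpha,\theta;m)\le C^nr^{-5n/2}\,e^{-|m|(\alpha|m|-2\theta)^2/8}\prod_{i=1}^n(1+m_i).
\end{equation}

Let $\Phi_r$ be the class of measurable $\varphi:\R\to\mathbb C$ with $|\varphi|\le1$ and $\varphi=1$ on $(-\infty,r]$. For $\varphi\in\Phi_r$ define
\begin{equation}\label{eq:U}
U[\varphi](\alpha,\theta):=\E\prod_{x\in\Gamma(\alpha,\theta)}\varphi(x)
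=1+\sum_{n\ge1}\frac1{n!}\int\Lambda_n(\alpha,\theta;m)\prod_{i=1}^n(\varphi(m_i)-1)\dd m .
\end{equation}
The series converges absolutely by \eqref{eq:Lbound}. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:U}
Let $r\in(0,1]$ and $\varphi,\tilde\varphi\in\Phi_r$. The function $U[\varphi]$ is smooth. For each derivative $\partial^\nu$ in $(\alpha,\theta)$, including $\nu=0$, there are $C,p$ depending only on $\nu$ such that, for $\alpha\in[\frac12,2]$ and $\theta\in\R$,
\begin{align}
|\partial^\nu(U[\varphi]-1)|&\le C\big((1+|\theta|)/r\big)^p\,e^{-r\theta_-^2/2},\label{eq:U1}\\
|\partial^\nu(U[\varphi]-U[\tilde\varphi])|&\le C\big((1+|\theta|)/r\big)^p\,\|\varphi-\tilde\varphi\|_{L^1}.\label{eq:U2}
\end{align}
Moreover, for all $k$, $N$ and $t_0$ there is $C$ such that
\begin{equation}\label{eq:U3}
\P(\gamma_k(t)\le r)\le Cr^N,\qquad |t|\le t_0.
\end{equation}
\end{lemma}

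\section{An expansion of the weak error}\label{sec:error}

\subsection{Formulation of the result}

Fix $k\in\mathbb N$, $\eta\in(0,\frac1{100}]$ and $\mu\in(\frac12,1)$, and set
\[
T:=\eps^{-\eta},\qquad b:=T\eps,\qquad r:=T^{-1/2}.
\]
Throughout this section $\eps$ is sufficiently small in terms of the fixed parameters. Fix also constants $K_1,K_2,\dots$, and let $r_1,\dots,r_k\in[r,\infty]$. We call a smooth function $\varphi\in\Phi_r$ \emph{admissible} if
\[
\operatorname{supp}\varphi'\subset\bigcup_{j:\,r_j<\infty}[r_j,r_j+b],\qquad |\varphi^{(l)}|\le K_lb^{-l}\quad(l\ge1).
\]
For $\varphi\in\Phi_r$ put
\[
\hat u[\varphi](\kappa,\rho,\theta):=U[\varphi]\big(\sqrt{\kappa/\rho^3},\ \theta/\sqrt{\kappa\rho}\big).
\]
For a function $f$ of $(\kappa,\rho,\theta)$ define the number
\begin{equation}\label{eq:T}
\cT f:=\Big(f-\frac L3\big(f_{\theta\theta}+3tf_\kappa+t^2f_\theta\big)-\beta t f_\rho\Big)(1,1,t).
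\end{equation}

\begin{theorem}\label{thm:weak}
Let Assumption~\ref{ass} hold. There is an absolute constant $p$ such that, for every admissible $\varphi$,
\[
\Big|\E\prod_j\varphi(M_j)-\cT\hat u[\varphi]\Big|\le CT^p\eps^\mu ,
\]
where $C$ depends only on $k$, $t_0$, $\eta$, $\mu$ and $(K_l)$.
\end{theorem}

We write $x\lesssim y$ for $|x|\le CT^py$, with constants of this kind. In bounds for derivatives, $C$ and $p$ may also depend on the order of the derivative. Only a fixed finite set of orders is used.

\subsection{The backward Kolmogorov equation}

Fix an admissible $\varphi$, and abbreviate $U=U[\varphi]$ and $\hat u=\hat u[\varphi]$. We work in the region
\[
\mathcal O:=\big\{(\kappa,\rho,\theta,y,a):\ \kappa,\rho\in[\tfrac34,1],\ |\theta|\le4T,\ 0\le y\le2T^2,\ a\ge0\big\}.
\]
The parabolic distance to the thresholds that lie ahead is measured by
\[
d_j(y,a):=\begin{cases}y+\sqrt{r_j+3b-a},&a\le r_j+b,\\ \infty,&a>r_j+b,\end{cases}
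\qquad d:=\min(1,d_1,\dots,d_k).
\]
Note that $\sqrt b\le d\le1$, and that $y\lesssim d$ on $\mathcal O$. Let $\cS_m$ be the class of smooth functions $f$ on $\mathcal O$ such that
\[
\partial_y^i\partial_a^j\partial^\nu f\lesssim d^{-m-i-2j}
\]
for all $i,j\ge0$ and all derivatives $\partial^\nu$ in $(\kappa,\rho,\theta)$. The limiting generator is
\[
\cG_0:=\rho\,\partial_a+\theta\,\partial_y+\kappa\big(\tfrac12\partial_y^2-\partial_\theta\big),
\]
and the boundary conditions are
\begin{equation}\label{eq:bc}
f(\kappa,\rho,\theta,0,a)=\varphi(a)f(\kappa,\rho,\theta,0,0),\qquad f_y(\kappa,\rho,\theta,0,0)=0.
\end{equation}

\begin{proposition}\label{prop:kolm}
There is a function $u\in\cS_0$ that satisfies $\cG_0u=0$, the conditions \eqref{eq:bc}, and $u(\kappa,\rho,\theta,0,0)=\hat u(\kappa,\rho,\theta)$.
\end{proposition}

\begin{proof}
For $\alpha\in[\frac12,2]$, $\theta,a\in\R$ and $y\ge0$, let $\tau$ be the first zero of $y+W(s)+\theta s-\alpha s^2/2$. Define
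\begin{align*}
g(\alpha,\theta,y,a)&:=\E\big[\varphi(a+\tau)\,U(\alpha,\theta-\alpha\tau)\big],\\
u(\kappa,\rho,\theta,y,a)&:=g\big(\sqrt{\kappa/\rho^3},\ \theta/\sqrt{\kappa\rho},\ y\sqrt{\rho/\kappa},\ a\big).
\end{align*}
Put $Q:=1+|\theta|+y$.

\emph{Derivatives in the parameters.} Let $\tau_0$ be the first zero of $y+W$. Girsanov's theorem and an integration by parts give
\[
g=\E\big[\varphi(a+\tau_0)U(\alpha,\theta-\alpha\tau_0)D\big],\qquad
D:=\exp\Big(-\theta y+\alpha\int_0^{\tau_0}(y+W)\dd s-F(\alpha,\theta,\tau_0)\Big).
\]
Differentiating in $(\alpha,\theta)$ produces derivatives of $U$, multiplied by $D$ and by polynomials in $\alpha$, $\theta$, $y$, $\tau_0$ and the integral. We estimate these terms by changing back to the process with drift. For that process, $\tau$ and the integral up to $\tau$ are at most $C(Q+W^*)^3$, where $W^*:=\sup_s|W(s)|/(1+s)$ has all moments. By \eqref{eq:U1},
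\begin{equation}\label{eq:supg}
|\partial^\nu g|\le C(Q/r)^p
\end{equation}
for all derivatives in $(\alpha,\theta)$. These bounds are locally uniform, so Fubini's theorem justifies the differentiation.

\emph{Derivatives in $y$ and $a$.} Fix $a$ and put $f(s,y):=g(\alpha,\theta-\alpha s,y,a+s)$ for $0\le s\le1$. This function is continuous. By the strong Markov property it is a classical solution of
\begin{equation}\label{eq:pde}
f_s+\tfrac12f_{yy}+(\theta-\alpha s)f_y=0\quad(y>0),\qquad f(s,0)=\varphi(a+s)U(\alpha,\theta-\alpha s).
\end{equation}
The derivative $f^{l,n}:=\partial_\theta^l\partial_\alpha^nf$ solves the same equation with right-hand side $-lf_y^{l-1,n}+nsf_y^{l,n-1}$.

We use the local Schauder estimates, in the interior and up to a Dirichlet boundary \cite[Chapter~IV, Section~10]{LSU68}. On a unit cylinder with bounded smooth coefficients, they bound each derivative of a solution on a smaller cylinder by the supremum of the solution and finitely many derivatives of the right-hand side and of the boundary data.

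Fix $y$ and put $\varrho:=d(y,a)/(4Q)$. If $y\ge\varrho/2$, we use the interior cylinder $[0,\varrho^2/4)\times(y-\varrho/2,y+\varrho/2)$. Otherwise we use $[0,\varrho^2)\times[0,\varrho)$. In the second case, suppose that $[a,a+\varrho^2]$ meets $[r_j,r_j+b]$. As $y\le d/8$,
\[
(7d/8)^2\le r_j+3b-a\le3b+d^2/16,
\]
which implies $\varrho^2\le b$. Hence, whether or not such an index $j$ exists, $|\varphi^{(l)}|\le K_l\varrho^{-2l}$ on $[a,a+\varrho^2]$.

After parabolic rescaling to unit size, the coefficients and their derivatives are bounded. The boundary data and their derivatives are bounded by $C(Q/r)^p$. We now use \eqref{eq:supg} and induction on $l+n$, on a decreasing sequence of cylinders. This bounds $\partial_y^i\partial_s^jf^{l,n}(0,y)$ by $C(Q/r)^p\varrho^{-i-2j}$. The same estimates for difference quotients in $(\alpha,\theta)$ give joint smoothness. Since $\partial_a$ acts on $g$ as $\partial_s+\alpha\partial_\theta$ acts on $f$, we obtain
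\[
|\partial_y^i\partial_a^j\partial^\nu g|\le C(Q/r)^p\,d^{-i-2j}.
\]
Differentiating $u$ in $\kappa$ or $\rho$ brings in the operator $y\partial_y$, which preserves these bounds up to powers of $T$ because $y\lesssim d$. Thus $u\in\cS_0$. Equation \eqref{eq:pde} says that $g_a-\alpha g_\theta+\theta g_y+\frac12g_{yy}=0$, and the chain rule turns this into $\cG_0u=0$.

\emph{Boundary conditions.} The value at $y=a=0$ and the first condition in \eqref{eq:bc} follow from the definition of $g$. For the second, let $Y^\circ$ be $W(s)+\theta s-\alpha s^2/2$ reflected at its minimum, and let $A^\circ(h)\le h$ be the age of its current excursion at time $h$. For $h<r$, all excursions completed by time $h$ have $\varphi=1$. The Markov property and Taylor's formula give, as $h\downarrow0$,
\begin{align*}
U(\alpha,\theta)&=\E\,g\big(\alpha,\theta-\alpha h,Y^\circ(h),A^\circ(h)\big)\\
&=U(\alpha,\theta)+g_y(\alpha,\theta,0,0)\,\E Y^\circ(h)+O\big(h+\E Y^\circ(h)^2\big).
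\end{align*}
Here $\E Y^\circ(h)\sim\sqrt{2h/\pi}$ and $\E Y^\circ(h)^2=O(h)$. Therefore $g_y(\alpha,\theta,0,0)=0$.
\end{proof}

The generator of the exploration will differ from $\cG_0$, to first order, by a combination of
\[
\cG_1:=\tfrac16\partial_y^3-\partial_y\partial_\theta-\partial_\kappa,\qquad \cG_2:=\partial_y\partial_a-\partial_\rho .
\]
Both terms can be removed explicitly.

\begin{lemma}\label{lem:corr}
The functions
\[
v_1:=-\frac{u_{\theta\theta}}3-\frac{\theta u_\kappa}\kappa-\frac{\theta^2u_\theta}{3\kappa^2}+\frac{\rho\,yu_a}{3\kappa^2},\qquad
v_2:=-\frac{yu_a+\theta u_\rho}\kappa
\]
belong to $\cS_1$, satisfy \eqref{eq:bc}, and solve $\cG_0v_l=-\cG_lu$ for $l=1,2$.
\end{lemma}

\begin{proof}
The first claim follows from $y\lesssim d$. The conditions \eqref{eq:bc} are preserved by differentiation in $(\kappa,\rho,\theta)$ and by multiplication with functions of these variables. They hold for $yu_a$ because $u_a(\kappa,\rho,\theta,0,0)=\varphi'(0)\hat u=0$.

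Differentiating $\cG_0u=0$ gives
\begin{gather*}
\cG_0u_\theta=-u_y,\qquad\cG_0u_{\theta\theta}=-2u_{y\theta},\qquad\cG_0u_\kappa=u_\theta-\tfrac12u_{yy},\\
\cG_0u_\rho=-u_a,\qquad\cG_0(yu_a)=\theta u_a+\kappa u_{ya}.
\end{gather*}
Also $\cG_0(\theta f)=\theta\cG_0f-\kappa f$. The equation for $v_2$ is immediate. For $v_1$, using $\rho u_a+\theta u_y=-\kappa(\frac12u_{yy}-u_\theta)$, we find
\[
\cG_0v_1=\frac23u_{y\theta}+u_\kappa+\frac{\rho u_{ya}+\theta u_{yy}}{3\kappa}.
\]
Finally, $\partial_y\cG_0u=0$ shows that the last fraction equals $\frac13u_{y\theta}-\frac16u_{yyy}$.
\end{proof}

\subsection{Estimates for the exploration process}

Compensating the jumps, we can write
\begin{equation}\label{eq:doob}
V(s)=\int_0^s\theta(s')\dd s'+Z_1(s),\qquad\theta(s)=t-\int_0^s\kappa(s')\dd s'+Z_2(s).
\end{equation}
Here $Z_1,Z_2$ are martingales with jumps bounded by $1$ and with $\langle Z_l\rangle_s\le s$. Let $\zeta\in(0,\frac1{10}]$ be a constant, depending only on $\mu$, that is chosen in the proof of Lemma~\ref{lem:occ}. Define
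\begin{align*}
\sigma_0&:=\inf\{s\ge T:Y(s)=0\},\\
\sigma_1&:=\inf\{s:\min(\kappa(s),\rho(s))<1-\zeta\ \text{ or }\ \max_l|Z_l(s)|>T/8\},
\end{align*}
and put $\sigma:=\min(\sigma_0,\sigma_1)$.

\begin{lemma}\label{lem:loc}
We have $\sigma\le2T$ and $\P(\sigma_1\le\sigma_0)\le Ce^{-T/C}$. For $s<\sigma$,
\[
|\theta(s)|\le3T,\qquad Y(s)\le T^2,\qquad q\int_0^s\one_{\{Y=0\}}\dd s'\le7T^2 .
\]
On $\{\sigma_0<\sigma_1\}$ we have $\theta(\sigma)\le-T/2$.
\end{lemma}

\begin{proof}
For $s<\sigma_1$ with $s\le2T$, \eqref{eq:doob} gives $-3T\le\theta(s)\le t_0$, and also $\theta(s)\le-T/2$ if $s\ge T$. Hence $Y(s)\le2t_0T+T/4\le T^2$ and
\[
q\int_0^s\one_{\{Y=0\}}\dd s'=-\inf_{s'\le s}V(s')\le7T^2.
\]
If $\sigma_1>2T$, then $V(2T)-V(T)\le-T^2/2+T/4<-Y(T)$, so $\sigma_0\le2T$. It follows that $\sigma\le2T$ and $\{\sigma_1\le\sigma_0\}\subset\{\sigma_1\le2T\}$.

Bernstein's inequality for martingales gives $\P(\sup_{s\le2T}|Z_l|>T/8)\le2e^{-T/C}$. Each of $1-\kappa(2T)$ and $1-\rho(2T)$ is a sum of independent terms in $[0,\eps^{3/5}]$, with mean at most $2T\eps^{1/2}$. Thus $\E e^{T(1-\kappa(2T))}\le\exp(4T^2\eps^{1/2})\le e$, and likewise for $\rho$. Markov's inequality completes the proof.
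\end{proof}

In particular, the segments from $X(s)$ to $X(s)+\Delta_i$ lie in $\mathcal O$ for $s<\sigma$. For a function $f$ of the state put
\[
\cG f(s):=\sum_{i\in R(s)}c_i\big[f(X(s)+\Delta_i)-f(X(s))\big]-qf_y(X(s)).
\]

\begin{lemma}\label{lem:taylor}
For $f\in\cS_m$, $m\in\{0,1\}$, and $s<\sigma$, with all functions evaluated at $X(s)$,
\begin{align}
\cG f-\cG_0f&\lesssim\eps^{1/2}d^{-m-3},\label{eq:t1}\\
\cG f-\cG_0f-L(s)\cG_1f-\beta(s)\cG_2f&\lesssim\eps\, d^{-m-4}.\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$, write $c=c_i$, $w=w_i$, $h=h_i:=c+\sqrt w$, and consider
\[
\phi(x):=f(\kappa-x^3c^3,\ \rho-x^3cw,\ \theta-x^2c^2,\ y+xc,\ a+x^2w),\qquad0\le x\le1.
\]
Along this path $d$ is at least half its initial value, because $c\ge0$ and $0\le w\le b$. Give $\partial_y$ weight $1$, give $\partial_a,\partial_\theta$ weight $2$, and give $\partial_\kappa,\partial_\rho$ weight $3$. Each term of $\phi^{(n)}(x)$ is a derivative of $f$ of some weight $N\in[n,3n]$ times $O(h^Nx^{N-n})$. Since $d\le1$, such a term is $\lesssim d^{-m}(h/d)^Nx^{N-n}$.

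It follows that the Taylor polynomial of $\phi$ of degree $n-1$ at $0$ approximates $\phi(1)$ with error $\lesssim d^{-m}(h/d)^n$. For $h\le d$ this is Taylor's theorem. For $h>d$ we bound $\phi(1)$ and each term of the polynomial separately. The terms of degree $1$, $2$ and $3$ are
\[
cf_y,\qquad wf_a+c^2\big(\tfrac12f_{yy}-f_\theta\big),\qquad c^3\cG_1f+cw\,\cG_2f .
\]
Multiply by $c_i$, sum over $R(s)$, and use $\sum_{R(s)}c_i^2=q+\theta$. By \eqref{eq:moments}, $\sum c_ih_i^4\le8\eps$. Since $\sum c_ih_i^2\le4$, also $\sum c_ih_i^3\le6\eps^{1/2}$. The cases $n=3$ and $n=4$ give \eqref{eq:t1} and \eqref{eq:t2}.
\end{proof}

The next estimate controls the singular factor in \eqref{eq:t2}. It exploits the fact that a busy period ends when $Y$ reaches zero.

\begin{lemma}\label{lem:occ}
We have $\displaystyle\E\int_0^\sigma d(Y(s),A(s))^{-4}\dd s\lesssim\eps^{\mu-1}$.
\end{lemma}

\begin{proof}
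Since $d^{-4}\le1+\sum_jd_j^{-4}$, it suffices to treat one index $j$ with $r_j<\infty$.

Put $\mathcal L\psi:=\mu\psi+\frac12z\psi'+\frac12\psi''$ for functions on $[0,\infty)$. The function $\psi_0(z)=ze^{-z^2/2}$ satisfies $\mathcal L\psi_0=-(1-\mu)\psi_0$. The function $\psi_1(z)=z(1+z)^{-5}$ satisfies $\mathcal L\psi_1(0)=-5$ and $z^4\mathcal L\psi_1(z)\to\mu-2<0$ as $z\to\infty$. Adding a large multiple of $\psi_0$ to $\psi_1$ and multiplying by a constant, we obtain $\psi\ge0$ with
\[
\psi(0)=0,\qquad\mathcal L\psi\le-4(1+z)^{-4},\qquad|\psi^{(l)}|\le C(1+z)^{-4-l}\quad(l\le3).
\]
For $a<r_j+3b$ define
\[
B:=r_j+3b-a,\qquad z:=y/\sqrt B,\qquad f:=B^{-\mu}\psi(z),\qquad\omega:=B^{-\mu-1}(1+z)^{-4}.
\]
Then $f_a+\frac12f_{yy}=B^{-\mu-1}\mathcal L\psi\le-4\omega$, and $|\partial_y^i\partial_a^lf|\le CB^{1-l-i/2}\omega$ for $i+l\le3$. We choose $\zeta$ so small that $\rho f_a+\frac\kappa2f_{yy}\le-3\omega$ for $\kappa,\rho\in[1-\zeta,1]$.

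Let $s<\sigma$ and $A(s)\le r_j+b$. A jump reduces $B\ge2b$ by at most one half, and $\omega$ is decreasing in $y$. Taylor's formula therefore gives
\[
\big|f(y+c,a+w)-f-cf_y-\tfrac12c^2f_{yy}-wf_a\big|\le C\big((c^3+cw)B^{-1/2}+w^2B^{-1}\big)\omega .
\]
By \eqref{eq:moments} and $B\ge T\eps$, these errors contribute at most $CT^{-1/2}\omega\le\omega$ to $\cG f$. Next, $|\theta f_y|\le CT\sqrt B\,\omega$. This is at most $\omega$ if $CT\sqrt B\le1$. Otherwise it is at most $CTB^{-\mu-1/2}\le CT^4$. Hence
\[
\cG f\le-\omega+CT^4 .
\]

Now consider the nonnegative process $f(Y,A)\one_{\{A\le r_j+b\}}$, which starts at zero. It does not jump at the end of a busy period, because $\psi(0)=0$. Since $f\ge0$, the indicator only lowers the values after arrivals. Its drift is thus at most
\[
(-\omega+CT^4)\one_{\{A\le r_j+b\}}+qf_y(0,0)\one_{\{Y=0\}},
\]
and $f_y(0,0)\le CT$. Stopping at $\sigma$ and using Lemma~\ref{lem:loc}, we get $\E\int_0^\sigma\omega\one_{\{A\le r_j+b\}}\dd s\le CT^5$. It remains to note that $d_j^{-4}=B^{\mu-1}\omega\le\eps^{\mu-1}\omega$ for $a\le r_j+b$.
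\end{proof}

\begin{lemma}\label{lem:late}
Let $R\subset I$ satisfy $\sum_{i\in R}c_i^2-q\le-T/2$. The probability that the subgraph induced by $R$ has a component of size greater than $r$ is at most $Cr^{-1}e^{-rT/8}$.
\end{lemma}

\begin{proof}
For $i\in R$, let $\Sigma_i$ be the size of the component of $i$ in this subgraph, not counting $w_i$. Explore this component by the queue started from $Y=c_i$ and $A=0$, with arrivals from $R\setminus\{i\}$. Using $e^x-1\le x+x^2$ for $x\in[0,1]$,
\[
\sum_{j\in R}c_j\big(e^{c_j+Tw_j/4}-1\big)\le\Big(q-\frac T2\Big)+\frac T4+2+\frac{T^2\eps}8\le q .
\]
Thus $e^{Y+TA/4}$ is a supermartingale until $Y$ vanishes, and $\E e^{T\Sigma_i/4}\le e^{c_i}$. Markov's inequality for $e^{T\Sigma_i/4}-1$ gives $\P(\Sigma_i>r/2)\le Cc_ie^{-rT/8}$.

Since $w_i\le r/2$, a component of size greater than $r$ forces $\sum_iw_i\one_{\{\Sigma_i>r/2\}}>r$. The claim follows from Markov's inequality and $\sum c_iw_i=1$.
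\end{proof}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\Pi(s)$ be the product of the values of $\varphi$ at the sizes of the components completed by time $s$. Then $|\Pi|\le1$ and $\Pi(\infty)=\prod_j\varphi(M_j)$. Set
\[
\tilde u(s):=u(X(s))+L(s)v_1(X(s))+\beta(s)v_2(X(s)),
\]
so that $\tilde u(0)=\cT\hat u$.

By the first condition in \eqref{eq:bc}, the process $\Pi\tilde u$ does not jump at the end of a busy period. By the second, the term $-q\partial_y$ in $\cG$ vanishes on $u$, $v_1$ and $v_2$ while the queue is empty. Compensating the arrivals therefore gives
\begin{equation}\label{eq:rep}
\E\big[\Pi(\sigma)\tilde u(\sigma)\big]-\cT\hat u=\E\int_0^\sigma\Pi(s)\mathcal R(s)\dd s,
\end{equation}
where
\[
\mathcal R=\cG u+L(s)\cG v_1+\beta(s)\cG v_2-\sum_{i\in R(s)}c_i\big(c_i^4v_1+c_i^2w_iv_2\big)(X(s)+\Delta_i).
\]
The last sum is $\lesssim\eps d^{-1}$ by \eqref{eq:moments}. Apply \eqref{eq:t2} to $u$ and \eqref{eq:t1} to $v_1,v_2$, and recall that $L(s),\beta(s)\le\eps^{1/2}$. Up to an error $\lesssim\eps d^{-4}$, we find that $\mathcal R$ equals
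\[
\cG_0u+L(s)(\cG_1u+\cG_0v_1)+\beta(s)(\cG_2u+\cG_0v_2),
\]
which is zero by Proposition~\ref{prop:kolm} and Lemma~\ref{lem:corr}. By Lemma~\ref{lem:occ}, the right-hand side of \eqref{eq:rep} is $\lesssim\eps^\mu$.

It remains to replace $\Pi(\sigma)\tilde u(\sigma)$ by $\Pi(\infty)$. We always have $\tilde u(\sigma)\lesssim1+(\eps/b)^{1/2}\lesssim1$. So the event $\{\sigma_1\le\sigma_0\}$ contributes $\lesssim e^{-T/C}$. On its complement, $Y(\sigma)=A(\sigma)=0$ and $\theta(\sigma)\le-T/2$. There $\tilde u(\sigma)$ is expressed through $\hat u$ and its derivatives, and \eqref{eq:U1} gives $\tilde u(\sigma)-1\lesssim e^{-T^{3/2}/8}$. Moreover, by Lemma~\ref{lem:late}, the conditional probability that $\Pi(\infty)\ne\Pi(\sigma)$ is $\lesssim e^{-\sqrt T/8}$. Since $T=\eps^{-\eta}$, all these terms are $O(\eps)$.
\end{proof}

\section{Application to the largest components}\label{sec:appl}

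\subsection{The Edgeworth expansion}

We pass from products to distribution functions by Fourier inversion. Let $\mathbb T^k$ be the torus $\{|z_1|=\dots=|z_k|=1\}$ with its uniform probability measure, and put
\[
K(z):=\prod_{j=1}^k\sum_{l=0}^{j-1}z_j^{-l},\qquad\varphi_{z,\br}(m):=\prod_{j=1}^kz_j^{\one_{\{m>r_j\}}}.
\]
The $j$th largest point of a configuration $\Gamma$ is at most $r_j$ exactly when fewer than $j$ points exceed $r_j$. Hence
\begin{equation}\label{eq:fourier}
\one_{\{\text{the $j$th largest point of $\Gamma$ is at most $r_j$ for all $j\le k$}\}}=\int_{\mathbb T^k}K(z)\prod_{x\in\Gamma}\varphi_{z,\br}(x)\dd z .
\end{equation}
Together with \eqref{eq:scaling}, this gives
\begin{equation}\label{eq:hatH}
\hat H(\kappa,\rho,\theta):=H\big(\theta\kappa^{-2/3},\kappa^{1/3}\rho^{-1}\br\big)=\int_{\mathbb T^k}K(z)\,\hat u[\varphi_{z,\br}](\kappa,\rho,\theta)\dd z .
\end{equation}
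In particular $\hat H$ is smooth, and the derivatives in \eqref{eq:intro} exist.

\begin{lemma}\label{lem:H}
Let $r_*:=\min(1,r_1,\dots,r_k)$. For each derivative $\partial^\nu$ and each $N$ we have $|\partial^\nu\hat H(1,1,t)|\le Cr_*^N$, uniformly in $\br$ and $|t|\le t_0$.
\end{lemma}

\begin{proof}
Consider a box of fixed size around $(1,1,t)$. On this box $\hat H\le C_{N'}r_*^{N'}$ for every $N'$, by \eqref{eq:U3}. By \eqref{eq:U1} and \eqref{eq:hatH}, the derivatives of order $|\nu|+1$ are at most $Cr_*^{-p}$. Approximating $\partial^\nu\hat H$ by a difference quotient with step $h$ gives
\[
|\partial^\nu\hat H|\le C\big(C_{N'}h^{-|\nu|}r_*^{N'}+hr_*^{-p}\big).
\]
Take $h$ to be a small multiple of $r_*^{N+p}$, and then take $N'$ large.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $k\in\mathbb N$ and $\delta\in(0,\frac12)$. There is $C=C(k,t_0,\delta)$ such that, for all $\br\in(0,\infty]^k$,
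\[
\Big|\P(M_j\le r_j,\ j\le k)-H-\frac L3\big(t^2\partial_tH-\partial_t^2H\big)-\Big(\beta-\frac L3\Big)t\,\cD H\Big|\le C\eps^{1-\delta},
\]
where $H$ and its derivatives are evaluated at $(t,\br)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:H} and \eqref{eq:moments}, the left-hand side is at most $C(1+\eps^{1/2})$, so we may assume that $\eps$ is small. At $(1,1,t)$ we have $\hat H_\kappa=\frac13(\cD H-2t\partial_tH)$ and $\hat H_\rho=-\cD H$. Substituting in \eqref{eq:T}, we see that the claim is
\begin{equation}\label{eq:claim}
|\P(M_j\le r_j,\ j\le k)-\cT\hat H|\le C\eps^{1-\delta}.
\end{equation}
We use the notation of Section~\ref{sec:error}, with $\mu=1-\delta/2$ and with $\eta$ to be chosen.

Suppose first that $\min r_j\ge2r$. Let $\chi,\chi_1,\chi_2,\dots$ be independent of the graph and of each other, with a fixed smooth density supported in $[0,1]$. Let $\br'$ be either $\br$ or $\br-(b,\dots,b)$. The function $\tilde\varphi_z(m):=\E\varphi_{z,\br'}(m-b\chi)$ is admissible for the thresholds $\br'$, with constants $K_l$ that depend only on $l$ and $k$. It satisfies $\|\tilde\varphi_z-\varphi_{z,\br}\|_{L^1}\le2kb$. By \eqref{eq:fourier},
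\[
\tilde P(\br'):=\P\big(\#\{i:M_i-b\chi_i>r_j'\}<j,\ j\le k\big)=\int_{\mathbb T^k}K(z)\,\E\prod_i\tilde\varphi_z(M_i)\dd z .
\]
Theorem~\ref{thm:weak}, \eqref{eq:U2} and \eqref{eq:hatH} give $|\tilde P(\br')-\cT\hat H|\le CT^p\eps^\mu$ for both choices of $\br'$, with an absolute constant $p$. Moreover,
\[
\tilde P(\br-(b,\dots,b))\le\P(M_j\le r_j,\ j\le k)\le\tilde P(\br).
\]
Choosing $\eta=\min(\frac1{100},\frac\delta{2p})$ proves \eqref{eq:claim} in this case.

Now let $\min r_j<2r=2\eps^{\eta/2}$. Lemma~\ref{lem:H} with $N\ge2/\eta$ gives $\cT\hat H=O(\eps)$. The probability in \eqref{eq:claim} is at most $\P(M_k\le2r)$. This is $O(\eps^{1-\delta})$, by the first case for the thresholds $(\infty,\dots,\infty,2r)$ and by Lemma~\ref{lem:H}.
\end{proof}

\subsection{The exact rate of convergence}

\begin{corollary}\label{cor:BE}
Let Assumption~\ref{ass} hold with either choice of sizes in \eqref{eq:sizes}. There are $C,L_0>0$, depending only on $k$ and $t_0$, such that
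\[
C^{-1}L\,\one_{\{L\le L_0\}}\ \le\ \sup_{\br}\big|\P(M_j\le r_j,\ j\le k)-H(t,\br)\big|\ \le\ CL .
\]
\end{corollary}

\begin{proof}
Put $s_l=\sum c_i^l$. Log-convexity gives $s_2/s_1\le s_3/s_2\le s_4/s_3=L\le1$. If $w_i=1/s_1$, then $\beta=s_2/s_1\le L$ and $w_i\le L^2$. If $w_i=c_i/s_2$, then $\beta=1/s_2\le L$ and $w_i\le L^{5/4}$. Also $s_5\le L^{5/4}$. In both cases $\eps\le2L^{5/4}$, so the remainder in Theorem~\ref{thm:main} with $\delta=\frac1{10}$ is $O(L^{9/8})$. The upper bound follows from Lemma~\ref{lem:H}.

For the lower bound take $\br=(x,\infty,\dots,\infty)$. The following asymptotic relations hold as $x\to\infty$, uniformly in $|t|\le t_0$. Write $\Lambda(m)=\Lambda_1(1,t;m)$ and $J=\int_x^\infty\Lambda(m)\dd m$. By \eqref{eq:Psi},
\[
\Lambda(x)\sim(8\pi)^{-1/2}x^{1/2}e^{-x(x-2t)^2/8},\qquad J\sim\frac{8\Lambda(x)}{3x^2}.
\]
Apply \eqref{eq:U} with $\varphi=\one_{(-\infty,x]}$. The terms with $n\ge2$ involve only $|m|\ge2x$. By \eqref{eq:Lbound}, their sum and its first two derivatives in $t$ are $O(e^{-x^3/2})=o(J)$. Since $\partial_t\Lambda(m)=(m^2/2-tm)\Lambda(m)$, it follows that
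\[
-\partial_t^2H\sim\tfrac14x^4J,\qquad\partial_tH=O(x^2J).
\]
Furthermore, $0\le\cD H\le x\Lambda(x)=O(x^3J)$, because the density of $\gamma_1(t)$ is at most $\Lambda$. As $0\le\beta\le L$, for a sufficiently large fixed $x$ the correction term in Theorem~\ref{thm:main} is at least $Lx^4J/13\ge L/C$. For small $L$ this is more than twice the remainder.
\end{proof}

\begin{example}
In Example~\ref{ex:NR} let $a_i=(n/i)^{1/(\tau-1)}$, $1\le i\le n$, and choose $\ell$ so that $t$ stays bounded. The Kolmogorov distance to $H(t,\cdot)$ then has exact order
\[
n^{-1/3}\ \ (\tau>5),\qquad n^{-1/3}\log n\ \ (\tau=5),\qquad n^{-\frac{4(\tau-4)}{3(\tau-1)}}\ \ (4<\tau<5),\qquad(\log n)^{-4/3}\ \ (\tau=4).
\]
\end{example}

\begin{remark}
Put $x_{ij}=c_ic_j/q$. Corollary~\ref{cor:BE} also holds for the edge probabilities $\min(x_{ij},1)$ of the Chung--Lu graph and $x_{ij}/(1+x_{ij})$ of the generalized random graph. Indeed, $q\ge L^{-1}-t_0$, and for small $L$ these probabilities differ from \eqref{eq:model} by $O(x_{ij}^2)$. The squared Hellinger distance between the graphs is then at most $C\sum x_{ij}^3\le Cq^{-3}$. So their total variation distance is $O(L^{3/2})$.
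\end{remark}

\subsection{The Erd\H os--R\'enyi graph}

\begin{corollary}\label{cor:ER}
Let $\mathcal C_j$ be the $j$th largest component of $G(n,n^{-1}+\lambda n^{-4/3})$. For every $k$ and $\delta>0$, uniformly in $\br$ and in bounded $\lambda$,
\[
\P\big(|\mathcal C_j|\le r_jn^{2/3},\ j\le k\big)=H+\frac{n^{-1/3}}3\Big(2\lambda\,\cD H-2\lambda^2\partial_tH-\partial_t^2H\Big)+O(n^{-2/3+\delta}),
\]
where $H$ and its derivatives are evaluated at $(\lambda,\br)$. The Kolmogorov distance to $H(\lambda,\cdot)$ has exact order $n^{-1/3}$.
\end{corollary}

\begin{proof}
Take $c_i=n^{-1/3}$ and $w_i=n^{-2/3}$, so that $L=\beta=n^{-1/3}$ and $\eps=2n^{-2/3}$. Matching the edge probability with \eqref{eq:model} gives
\[
t=n^{1/3}-q=\lambda-\lambda^2n^{-1/3}+O(n^{-2/3}).
\]
Apply Theorem~\ref{thm:main} and expand around $t=\lambda$, using Lemma~\ref{lem:H}. The asymptotics in the proof of Corollary~\ref{cor:BE} show that the coefficient of $n^{-1/3}$ is positive for $\br=(x,\infty,\dots,\infty)$ with $x$ large.
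\end{proof}

\begin{remark}
The exponent $2/3$ in the remainder cannot be increased. The variable $n^{-2/3}|\mathcal C_1|$ takes values in a lattice of span $n^{-2/3}$, and it lies in $[1,2]$ with probability bounded away from zero. It therefore has an atom of mass at least $n^{-2/3}/C$, whereas the approximation is continuous in $r_1$.
\end{remark}

\appendix
\section{Estimates for the limit law}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
The Taylor coefficients of $\Psi$ are nonnegative, so $\Psi^{(l)}(x)\le l!\,h^{-l}\Psi(x+h)$ for $h>0$. Taking $h=1/(1+x)$ and using \eqref{eq:Psi} gives $\Psi^{(l)}(x)\le C(1+x)^l\Psi(x)$. Hence $|\partial_\alpha^l\log\Theta(\alpha,x)|\le C(1+x)^{3l}$ for $l\ge1$. By \eqref{eq:Lbound}, the series \eqref{eq:U} may be differentiated termwise any number of times.

\emph{Proof of \eqref{eq:U1}.} For $\nu\ne0$, the ratio $\partial^\nu\Lambda_n/\Lambda_n$ is a polynomial in $\alpha$, $\theta$ and the sums $\sum_im_i$ and $\sum_i\partial_\alpha^l\log\Theta(\alpha,m_i)$. This polynomial does not depend on $n$, and each of its monomials contains at least one of the sums. Expand the products of sums into sums over distinct indices. By \eqref{eq:Lambda},
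\[
\Lambda_{n+n'}(\alpha,\theta;m,m')=\Lambda_n(\alpha,\theta;m)\,\Lambda_{n'}(\alpha,\theta-\alpha|m|;m').
\]
Resumming over the variables that are not distinguished, we find that $\partial^\nu U[\varphi]$ is a finite sum of terms
\[
\int_{(r,\infty)^n}P(\alpha,\theta,m)\,\Lambda_n(\alpha,\theta;m)\,U[\varphi](\alpha,\theta-\alpha|m|)\prod_{i=1}^n(\varphi(m_i)-1)\dd m .
\]
Here $1\le n\le p$ and $|P|\le C(1+|\theta|+|m|)^p$. For $\nu=0$ we have directly $|U[\varphi]-1|\le2\int_r^\infty\Lambda_1\dd m$.

Now use $|U[\varphi]|\le1$ and \eqref{eq:Lbound}. If $\theta\ge0$, then $\alpha|m|-2\theta\ge|m|/4$ whenever $|m|\ge8\theta$. If $\theta<0$, then $|m|(\alpha|m|-2\theta)^2/8\ge|m|^3/32+r\theta^2/2$. In both cases \eqref{eq:U1} follows.

\emph{Proof of \eqref{eq:U2}.} Put $\varphi_s=(1-s)\varphi+s\tilde\varphi\in\Phi_r$. The same resummation gives
\[
\frac{\mathrm d}{\mathrm ds}U[\varphi_s](\alpha,\theta)=\int_r^\infty(\tilde\varphi-\varphi)(m)\,\Lambda_1(\alpha,\theta;m)\,U[\varphi_s](\alpha,\theta-\alpha m)\dd m .
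\]
By \eqref{eq:Lbound} and \eqref{eq:U1}, each derivative in $(\alpha,\theta)$ of the product of the last two factors is at most $C((1+|\theta|)/r)^p$, uniformly in $m>r$. Integrating over $s$ proves \eqref{eq:U2}.

\emph{Proof of \eqref{eq:U3}.} We may assume that $r$ is small. Put $S=r^{-1/4}$ and $W^t(s)=W(s)+ts-s^2/2$. Outside an event of probability $Ce^{-S^3/C}$, we have $|W|\le S^2/10$ on $[0,(2k+2)S]$. Then $W^t((i+1)S)<\min_{s\le iS}W^t(s)$ for $1\le i\le2k+1$. So the reflected process has a zero in each interval $[iS,(i+1)S]$.

Divide each interval $[2iS,(2i+1)S]$, $1\le i\le k$, into $\lfloor S/(2r)\rfloor$ disjoint blocks $[s_0,s_0+2r]$. Call a block good if $W(s)-W(s_0)>\sqrt r$ for all $s\in[s_0+r/2,s_0+2r]$. Blocks are good independently, with a positive probability that does not depend on $r$. The drift over one block is $O(rS)\le\sqrt r$. On a good block the reflected process is therefore positive during an interval of length $3r/2$.

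Outside an event of probability $Ce^{-S/(Cr)}$, each of the $k$ intervals contains a good block. The zeros found above separate these blocks, so there are $k$ distinct excursions longer than $r$. Both exceptional probabilities are $O(r^N)$ for every $N$.
\end{proof}

\end{document}
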